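# Existence and stability threshold of antisymmetric matter waves in a deep bichromatic optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a rigorous analysis of the Gross-Pitaevskii equation we study the double-humped states of a cigar-shaped Bose-Einstein condensate in a bichromatic lattice with a deep primary component. We prove that such states exist in spectral gaps and, for Diophantine wavelength ratios and symmetric lattices, at most chemical potentials inside the first excited band. For the gap states we find the limiting stability diagram in closed form, for every phase between the lattices. Strongly attractive states are linearly stable. Past an explicit threshold, the unstable attractive couplings are exponentially dense for every irrational wavelength ratio.

## I. Introduction

Anderson localization [1] of a Bose-Einstein condensate (BEC) has been observed in a bichromatic optical lattice (OL) [2]. Cheng and Adhikari [3] asked whether an excited, spatially antisymmetric state, with two humps in one well, can be localized in this potential. They found such states from the Gross-Pitaevskii (GP) equation by simulation and by a variational ansatz. Their simulations, at a few couplings, indicated stability.

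Nonlinear modes in quasi-periodic OLs have also been computed in Refs. [4,5], and Ref. [6] classifies stationary states under hypotheses that are checked numerically. Rigorous work includes linear localization at the bottom of the continuum spectrum [7] and localized solutions of discrete nonlinear models [8,9]. In periodic lattices, a gap soliton can become unstable when an internal mode meets a Bloch band [10,11]. Instability windows of excited states are known in anharmonic traps [12]. Proofs that an embedded mode of negative energy becomes unstable [13] use a Fermi golden rule, which needs continuous spectrum. A quasi-periodic OL may have dense point spectrum instead, and we know of no theorem that decides the stability of the states of Ref. [3].

Here we prove existence and determine stability directly for the continuum GP equation on the whole line, in the limit of a deep primary lattice. Two atoms of the excited state can collide, one falling to the lowest level and the other rising to the second excited level of a distant well. An incommensurate lattice offers wells with nearly every energy offset, so this resonance occurs throughout an interval of couplings. The main new step is a substitute for the golden rule that does not depend on the spectral type.

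## II. Analytical consideration

The model of Ref. [3] is

$$
iu_t=-\tfrac12u_{xx}+\sum_{l=1}^2\tfrac12s_lk_l^2\sin^2(k_lx+\alpha_l)\,u+g|u|^2u, \tag{1}
$$

with $\|u\|=1$, $k_l=2\pi/\lambda_l$, $\alpha_1=0$ and $\alpha_2=\alpha$. Put $s=s_1$, $h=s^{-1/4}$ and $y=k_1x/h$, and measure energy in the recoil unit $k_1^2/2$. With unit norm in $y$, Eq. (1) becomes

$$
iu_t=Hu+\sqrt{2\pi}\,\gamma|u|^2u,\qquad H=h^{-2}K+\delta\sin^2(\beta hy+\alpha), \tag{2}
$$

$$
K=-\partial_y^2+v^2,\quad v=\frac{|\sin hy|}{h},\quad \beta=\frac{\lambda_1}{\lambda_2},\quad \delta=s_2\beta^2,\quad \gamma=\frac{g\lambda_1s^{1/4}}{\pi\sqrt{2\pi}}.
$$

We fix $\delta>0$, $\alpha$ and $\beta$, and let $s\to\infty$. Constants $C$ do not depend on $s$, and $o(1)$ is uniform on the compact ranges of $\gamma$ considered.

The wells lie at $y_j=j\pi/h$ and have offsets $\varepsilon_j=\delta\sin^2(\pi\beta j+\alpha)$. We write

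$$
\varepsilon=\varepsilon_0,\qquad m=\varepsilon+\tfrac34\gamma,\qquad d(y)=\Big|\int_0^yv\Big|,\qquad S=d(y_1)=2\sqrt s .
$$

For fixed $n$, the $n$th band of the Mathieu operator $h^{-2}K$ lies within $o(1)$ of [14]

$$
E_n=(2n+1)\sqrt s-(2n^2+2n+1)/4 .
$$

Hence $\Omega=E_1-E_0$ satisfies $E_2-E_1=\Omega-1$. The normalized Hermite functions $\xi_n$ obey

$$
\sqrt{2\pi}\int\xi_1^2\xi_n\xi_{n'}\,dy=\tfrac12,\ \tfrac34,\ \tfrac7{16},\ \tfrac{\sqrt2}8 \tag{3}
$$

for $(n,n')=(0,0),(1,1),(2,2),(0,2)$, respectively.

A real stationary state $u=e^{-i\mu t}\phi$ solves

$$
(H+W-\mu)\phi=0,\qquad W=\sqrt{2\pi}\,\gamma\phi^2,\qquad\|\phi\|=1. \tag{4}
$$

**Theorem 1.**

(a) *Let $I$ be a compact interval of $\gamma$ on which $m\notin[0,\delta]$. For large $s$, Eq. (4) has a locally unique $C^1$ family of solutions on $I$ with*

$$
\phi=\xi_1+o(1),\quad \mu=E_1+m+o(1),\quad \partial_\gamma\phi=o(1),\quad \partial_\gamma\mu=\tfrac34+o(1),
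$$

*the estimates for $\phi$ being in $H^1$. Moreover $|\phi|\le Ce^{-3d/4}$, and $\phi$ is odd if $\alpha=0$ or $\pi/2$.*

(b) *Let $\alpha=0$ or $\pi/2$, and let $\beta$ be Diophantine. For all $\mu\in E_1+[0,\delta]$ outside a set of measure $o(1)$, Eq. (4) has an odd solution with $\gamma=\frac43(\mu-E_1-\varepsilon)+o(1)$. It satisfies $\phi\to\xi_1$ uniformly and $|\phi|\le Ce^{-3d/4}$.*

The proofs use two standard tools of semiclassical analysis [15], which we derive in the form needed.

**Reduction to single wells.** Cut $\xi_n$ off smoothly to $|y|<1/h$ and normalize it, obtaining $\xi_n^h$. Its translates to the wells define an isometry $T_n:\ell^2\to L^2$. Let $P_n$ be the $n$th band projection of $K$. Since $\|(K-2n-1)\xi_n^h\|=O(h^2)$, the band projection in each Bloch fiber is within $O(h^2)$ of the projection on $\xi_n^h$. Thus $P_n-T_nT_n^*\to0$ as an operator from $L^2$ to $H^1$. As the band gaps are of order $h^{-2}$,

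$$
\|f\|+\|(h^{-2}K-E_n)f\|\le C\quad\Longrightarrow\quad f=T_nT_n^*f+o(1)\ \text{ in }H^1. \tag{5}
$$

**Lemma 1.** *Let $B_h$ be uniformly bounded operators with $T_n^*B_hT_n\to B$ in norm. For $\zeta$ in compact subsets of the resolvent set of $B$,*

$$
(h^{-2}K-E_n+B_h-\zeta)^{-1}=T_n(B-\zeta)^{-1}T_n^*+o(1)
$$

*from $L^2$ to $H^1$. The same holds for $(h^{-2}K-E_n)\oplus(E_{n'}-h^{-2}K)$ with $T_n\oplus T_{n'}$.*

*Proof.* Write $T=T_n$. We have $R_0=(h^{-2}K-E_n-i)^{-1}=iTT^*+o(1)$. The required resolvent is $R_0(1+DR_0)^{-1}$ with $D=B_h+i-\zeta$. The operator $1+iDTT^*$ is block triangular with respect to the range of $T$, with diagonal blocks $i(T^*B_hT-\zeta)$ and $1$. It is therefore boundedly invertible, and the formula follows. The two-component case is identical. ∎

For the secondary lattice, $B=\mathrm{diag}(\varepsilon_j)$.

**Tunneling estimates.** Let $z''=(v^2+b)z$, where the scalar or matrix function $b$ is bounded uniformly in $s$. Put $Z_j=|z(y_j)|+|z'(y_j)|$. This is comparable to the sup and $L^2$ norms of $z$ on any interval of fixed length within a bounded distance of $y_j$. We state the estimates for $y,y'\ge0$; the other half-line is the same.

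The quantity $Q=|z'|^2+(1+v^2)|z|^2$ satisfies $|Q'|\le(2v+C)Q$, so

$$
Q(y)^{1/2}\le e^{|d(y)-d(y')|+C|y-y'|}\,Q(y')^{1/2}. \tag{6}
$$

Also $|z|''\ge(v^2-C)|z|$, and $e^{\pm0.99d}$ are supersolutions beyond a fixed distance from the wells. The maximum principle gives, on $[y_j,y_{j+1}]$,

$$
|z|\le CZ_je^{-0.99(d-jS)}+CZ_{j+1}e^{-0.99((j+1)S-d)}. \tag{7}
$$

By the equation, $z'$ obeys the same bound up to a factor $e^{o(S)}$.

For scalar $b$, let $J(\cdot,y')$ be the solution with value $0$ and slope $-1$ at $y'$. Put $\mathcal Vr(y)=\int_y^\infty J(y,y')r(y')\,dy'$, which solves $z''=(v^2+b)z+r$. Since $d\ge\min(y^2,y/h)/\pi$, Eq. (6) yields

$$
|r|\le e^{-3d/2}\quad\Longrightarrow\quad|\mathcal Vr|\le Ce^{-d}. \tag{8}
$$

**Proof of Theorem 1(a).** With $R=(H-\mu)^{-1}$, we seek zeros in $H^1\times\mathbb R$ of

$$
F(\phi,\mu)=\big(\phi+\sqrt{2\pi}\gamma R\phi^3,\ \|\phi\|^2-1\big).
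$$

By Lemma 1 and Eq. (3), $F=o(1)$ at $(\xi_1,E_1+m)$. Its derivative there converges in norm to

$$
(f,\mu')\mapsto\Big(f-4\sqrt{2\pi}\langle\xi_1^3,f\rangle\xi_1+\frac{4\mu'}{3\gamma}\xi_1,\ 2\langle\xi_1,f\rangle\Big).
$$

This map is injective and differs from the identity by finite rank, so it is invertible. The second derivatives of $F$ are uniformly bounded nearby, and $\partial_\gamma F\to(-\xi_1/\gamma,0)$. The implicit function theorem gives the family and its asymptotics. For an even potential $-\phi(-y)$ is also a solution, so uniqueness makes $\phi$ odd.

To prove decay, let $\eta$ rise smoothly from $0$ to $1$ on a unit interval starting where $d=(j+0.98)S$. On the support of $\eta$ we have $W=o(1)$, and $\|R\|\le C$. The equation for $\eta\phi$ and Eq. (7) then give

$$
Z_{j+1}\le C\|\eta\phi\|\le e^{o(S)}\big(Z_je^{-0.97S}+Z_{j+1}e^{-0.019S}\big).
$$

Thus $Z_{j+1}\le e^{-0.96S}Z_j$, and Eq. (7) gives the stated bound. ∎

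**Proof of Theorem 1(b).** Let $u_D$ and $u_N$ solve $Hu=Eu$ with data $(0,1)$ and $(1,0)$ at $y=0$. We first show that, for $E\in E_1+[0,\delta]$ outside a set of measure $o(1)$,

$$
|u_D(y_n;E)|\ge e^{0.94nS}\qquad\text{for all }n\ge1. \tag{9}
$$

At the energy $E+i$ we have $|\mathrm{Im}\,\bar u_Du_D'|(y)=h^2\int_0^y|u_D|^2$. Where $d=(j+0.02)S$, the right side is at least $h^2Z_j^2/C$. Bounding the left side by Eq. (7) gives $Z_{j+1}\ge e^{0.96S}Z_j$. The same identity at $y_n$ gives $|u_D(y_n)|\ge h^2Z_n/C$. Hence $|u_D(y_n;E+i)|\ge e^{0.95nS}$.

We return to real energy by the idea of the Thouless formula [16]. Let $\mathcal N_n(E,\theta)$ count the Dirichlet eigenvalues below $E$ on $[0,y_n]$ when the phase is $\theta$. Comparison with the free operator gives $\mathcal N_n\le Cn\sqrt{1+|E|}$. By Hadamard factorization,

$$
\Lambda_n:=\ln\left|\frac{u_D(y_n;E+i)}{u_D(y_n;E)}\right|=\int_0^\infty\frac{\mathcal N_n(E+t,\alpha)-\mathcal N_n(E-t,\alpha)}{t(1+t^2)}\,dt .
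$$

It suffices to prove $\Lambda_n\le CnS^{3/4}$. The range $t\ge1$ contributes $O(n\sqrt S)$. For each $n$, discard the energies within $n^{-3}/S$ of an eigenvalue; their total measure is $O(S^{-1/2})$. Then $\Lambda_n\le Cn\sqrt S\ln(n^3S)$, which settles $n\le\exp(S^{1/4})$.

For larger $n$ we compare with the integrated density of states per well, $N(E)$. Three facts are used:

- A Dirichlet cut changes a count by at most one. Hence $N$ is within $1/\ell$ of the phase average of $\mathcal N_\ell/\ell$.
- We have $\mathcal N_\ell(E,\theta)\le\mathcal N_\ell(E+\delta|\theta-\theta'|,\theta')$.
- For Diophantine $\beta$, the points $j\beta$ mod $1$, $j<n$, have discrepancy $O(n^{-2\vartheta})$ for some $\vartheta\in(0,1/3]$ [17].

Cut $[0,y_n]$ into blocks of $\ell=\lceil n^\vartheta\rceil$ wells, average over the $\ell$ offsets, and sort the block phases into $\ell$ equal arcs. For $E=O(S)$ this gives

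$$
N(E-Cn^{-\vartheta})-C\sqrt S\,n^{-\vartheta}\le\frac{\mathcal N_n(E,\alpha)}n\le N(E+Cn^{-\vartheta})+C\sqrt S\,n^{-\vartheta}.
$$

By the Hardy-Littlewood maximal inequality, outside a set of measure $O(S^{-1/4})$ we have $N(E+t)-N(E-t)\le S^{3/4}t$ for all $t\le2$. The range $t<1$ then contributes at most $CnS^{3/4}[1+n^{-\vartheta}\ln(n^3S)]$. This proves Eq. (9).

Next put $r_n=u_N(y_n)/u_D(y_n)$. By Eqs. (6) and (9),

$$
|r_{n+1}-r_n|=\frac{|J(y_n,y_{n+1})|}{|u_D(y_n)u_D(y_{n+1})|}\le e^{1.01S-0.94(2n+1)S}.
$$

Set $u_+=u_N-r_\infty u_D$. The solution $u_N-r_nu_D$ vanishes at $y_n$ with slope of modulus $1/|u_D(y_n)|$, while $u_D$ has $Z_n\le e^{1.01nS}$. So $u_+$ has $Z_n\le3e^{-0.8nS}$ for $n\ge1$, and $Z_0\ge1$. By Eq. (7), $|u_+|\le CZ_0e^{-3d/4}$. Any limit of $u_+/Z_0$ is a nonzero decaying solution of $f''=(y^2-3)f$. After rescaling, therefore, $u_+\to\xi_1$ on $y\ge0$.

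Take $\mu=E$ and $\gamma=\frac43(\mu-E_1-\varepsilon)$. For $A\in[\frac12,2]$, Eq. (8) shows that

$$
\phi=Au_++h^2\sqrt{2\pi}\gamma\,\mathcal V\phi^3
$$

is solved by contraction in the norm $\sup e^{3d/4}|\phi|$. The solution is continuous in $A$ and satisfies the stationary equation on $y\ge0$. The function $\psi=P_1\xi_1^h$ is odd, with $(h^{-2}K-E_1)\psi=o(1)$ and $\psi'(0)\to\xi_1'(0)\neq0$. Green's identity on $y\ge0$ gives

$$
-h^{-2}\psi'(0)\phi(0)=\tfrac38\gamma A(1-A^2)+o(1).
$$

Discard a slowly shrinking neighborhood of $\gamma=0$. Then $\phi(0)=0$ for some $A=1+o(1)$, and the odd extension solves the equation on the line. Normalizing it changes $\gamma$ by a factor $1+o(1)$. ∎

## III. Stability results

For $u=e^{-i\mu t}(\phi+w)$, the linearized equation for $z=(w,\bar w)$ is $i\dot z=\mathcal Bz$, where

$$
\mathcal B=\sigma_3\mathcal A,\qquad\mathcal A=H-\mu+W\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\sigma_3=\mathrm{diag}(1,-1).
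$$

The flow conserves $\langle z,\mathcal Az\rangle$ and the Krein form $[z,z]=\langle z,\sigma_3z\rangle$.

We call $\phi$ *unstable* if $\mathcal B$ has a non-real eigenvalue. We call it *linearly stable* if $\sup_t\|w(t)\|_{H^1}\le C_s\|w(0)\|_{H^1}$ whenever $\mathrm{Re}\langle\phi,w(0)\rangle=0$, that is, for perturbations that preserve the atom number to first order. Define

$$
\gamma_\pm=24\pm16\sqrt2,\qquad\gamma_c=-\frac{14+22\varepsilon+2\sqrt{49+34\varepsilon+\varepsilon^2}}{15}. \tag{10}
$$

**Theorem 2.** *Let $3/2\le\delta\le29$, let $I$ and $\phi$ be as in Theorem 1(a), and let $s$ be large.*

(a) *If $I\subset(-\infty,\gamma_c)$, or $I\subset(0,\infty)\setminus[\gamma_-,\gamma_+]$, every state with $\gamma\in I$ is linearly stable.*

(b) *If $I\subset(\gamma_-,\gamma_+)$, every state is unstable, with a mode of growth rate $\frac1{16}\sqrt{(\gamma-\gamma_-)(\gamma_+-\gamma)}+o(1)$. The same holds for the states of Theorem 1(b) with $\gamma$ in a compact subset of this window.*

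(c) *If $I\subset(\gamma_c,-4\varepsilon/3)$ and $\beta$ is irrational, the unstable couplings form an open subset of $I$ that meets every subinterval of length $e^{-\sqrt s/2}$. All growth rates on $I$ are at most $e^{-\sqrt s/2}$.*

*Each unstable state is also orbitally unstable for Eq. (2) in $H^1$.*

Apart from the points $\gamma_c$ and $\gamma_\pm$, these cases cover all couplings with $m\notin[0,\delta]$.

**The limiting spectrum.** For $l=0,\pm1$, apply Lemma 1 to $\mathcal B-l\Omega$ with the isometry $T_{1+l}\oplus T_{1-l}$. For $l=1$, Eq. (3) shows that the limit operator is

$$
M\oplus\bigoplus_{j\ne0}\mathrm{diag}(\varepsilon_j-1-m,\ m-\varepsilon_j),\qquad
M=\begin{pmatrix}-1+\gamma/8&c\\-c&-\gamma/4\end{pmatrix}, \tag{11}
$$

with $c=\sqrt2\gamma/8$. The case $l=-1$ is its mirror image. For $l=0$ the central block is nilpotent, and the other blocks are $\mathrm{diag}(\varepsilon_j-m,\ m-\varepsilon_j)$.

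By Lemma 1, the Riesz projection of $\mathcal B$ for any contour avoiding the limiting spectrum is within $o(1)$ of the embedded limiting projection. Ranks and uniform definiteness of the Krein form therefore carry over.

Let $\Pi$ be the sum of the Riesz projections for the three clusters. It is within $o(1)$ of $P_0+P_1+P_2$ in each component. On $\ker\Pi$ we thus have $\langle z,\mathcal Az\rangle\ge\Omega\|z\|^2/C$, so the flow there is bounded in $H^1$. On the range of $\Pi$, the $L^2$ and $H^1$ norms are equivalent.

If $m\notin[0,\delta]$, the cluster $l=0$ splits into two Krein-definite parts and a two-dimensional part. Put $\Phi=|\gamma|^{1/2}\phi$. The last part is spanned by $z_0=(\Phi,-\Phi)$ and $z_*=(\partial_\gamma\Phi,\partial_\gamma\Phi)$, since

$$
\mathcal Bz_0=0,\qquad\mathcal Bz_*=(\partial_\gamma\mu)z_0 .
$$

The other spectral subspaces are Krein-orthogonal to $z_0$, and $[z_0,z_*]=\partial_\gamma|\gamma|\ne0$. So $\mathrm{Re}\langle\phi,w(0)\rangle=0$ removes $z_*$, and the cluster $l=0$ causes no growth.

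It remains to study Eq. (11). The eigenvalues $\nu_\pm$ of $M$ solve

$$
\nu^2+(1+\gamma/8)\nu+\gamma/4=0. \tag{12}
$$

The discriminant is $(\gamma-\gamma_-)(\gamma-\gamma_+)/64$. When $\nu_-<\nu_+$ are real, they lie between $M_{11}$ and $M_{22}$ and have opposite Krein signs. The one nearer $M_{22}$ has the negative sign; it is $\nu_+$ for $\gamma<\gamma_-$.

For $\gamma<0$ we have $\nu_-<0<\nu_+<|\gamma|/4$ and $\nu_+-\nu_-\ge1+|\gamma|/8$. Hence

$$
\left|\frac{d\nu_+}{d\gamma}\right|=\frac{\nu_++2}{8(\nu_+-\nu_-)}\le\frac14,
$$

and $1+m+\nu_+$ increases with $\gamma$. Substituting $\nu=-1-m$ in Eq. (12) gives

$$
15\gamma^2+(28+44\varepsilon)\gamma+32\varepsilon(1+\varepsilon)=0.
$$

The lower root is $\gamma_c$ and corresponds to $\nu_+$. At $\gamma=-4\varepsilon/3$ we have $1+m+\nu_+\le1+\delta/3\le\delta$. Therefore

$$
0<1+m+\nu_+<\delta\qquad\text{for }\gamma_c<\gamma<-4\varepsilon/3. \tag{13}
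$$

**Proof of (a) and (b).** For (b), $M$ has a simple non-real eigenvalue, and its rank-one Riesz projection persists. This uses only $W\to\sqrt{2\pi}\gamma\xi_1^2$ and $\mu-E_1-m\to0$, so it also covers Theorem 1(b).

For (a), the off-site modes of positive sign lie in $B_+=-1-m+[0,\delta]$, and those of negative sign lie in $B_-=m-[0,\delta]$. It suffices that the positive and negative parts of the spectrum of Eq. (11) be disjoint, since the conserved Krein form then bounds the flow on each.

- If $\gamma<\gamma_c$, then $\nu_+<-1-m$. Hence $\nu_-=-1-\gamma/8-\nu_+>m$, and both roots lie strictly between $B_-$ and $B_+$.
- If $\gamma>0$, then $m>\delta$, so $B_+\subset(-\infty,-1)$ and $B_-\subset(0,\infty)$. Both roots are negative, so they avoid $B_-$. For $\gamma<\gamma_-$, the root of negative sign is $\nu_+>-1$. For $\gamma>\gamma_+$, both roots exceed $-1-\gamma/8$, which lies above $B_+$ because $\delta\le29<5\gamma/8$. ∎

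**Proof of (c).** By Eq. (13), the mode $\nu_+$ now lies inside $B_+$ and has the opposite Krein sign. It is not isolated, so ordinary perturbation theory does not apply. Let $\Sigma$ be the spectrum of $H$.

*Step 1: the negative mode persists and is continuous.* Put $L=H+2W$. Since $\varepsilon+\gamma<m<0$, Lemma 1 shows that $L$ has a simple eigenvalue $\lambda=E_0+\varepsilon+\gamma+o(1)$, with normalized eigenfunction $\chi\to\xi_0$. The rest of its spectrum lies above $E_0-o(1)$.

Write $\omega=\Omega+\nu$, with $\nu$ in the half-disc $\mathbb D=\{|\nu-\nu_+|\le\nu_+/2,\ \mathrm{Im}\,\nu\ge0\}$. There the reduced resolvent

$$
G(\omega)=(L-\mu+\omega)^{-1}(1-|\chi\rangle\langle\chi|)
$$

is analytic and bounded. Its limit acts only on the wells $j\neq0$, so $\|GW\|=o(1)$.

For $\tau\ge0$ consider

$$
(L-\mu-\omega)p=-Wq,\qquad q=\chi-G(\omega)Wp,\qquad\lambda-\mu+\omega+\langle W\chi,p\rangle=i\tau. \tag{14}
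$$

The last two equations say that $(L-\mu+\omega)q+Wp=i\tau\chi$. Thus $\tau=0$ gives an eigenvector $z=(p,q)$ of $\mathcal B$. Taking imaginary parts of the inner products with $p$ and $q$ yields

$$
\mathrm{Im}\,\omega\,(\|q\|^2-\|p\|^2)=\tau. \tag{15}
$$

If $\|p\|\le\|q\|$, the second equation in (14) gives $\|q\|=1+o(1)$.

Whenever $\|p\|$ is bounded, Eq. (5) applies to $p$ with $n=2$, and $q\to\xi_0$. Testing the first equation against $P_2\xi_2^h$ gives

$$
a:=\langle\xi_2,p\rangle=\frac c{\nu-M_{11}}+o(1). \tag{16}
$$

The left side $\Delta$ of the third equation is then

$$
\Delta=\frac{(\nu-\nu_+)(\nu-\nu_-)}{\nu-M_{11}}+o(1). \tag{17}
$$

For $\mathrm{Im}\,\omega>0$, the operator $L-\mu-\omega-WGW$ has imaginary part at most $-\mathrm{Im}\,\omega/2$. The first two equations therefore determine $p$, with $\|p\|\le C/\mathrm{Im}\,\omega$, and $\Delta$ is analytic in the interior of $\mathbb D$.

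The limit in Eq. (17) has positive derivative at $\nu_+$. By Hurwitz's theorem, $\Delta=i\tau_0$ has an interior solution for a small fixed $\tau_0>0$. For $0<\tau\le\tau_0$, Eqs. (15) and (17) confine all interior solutions to $|\nu-\nu_+|\le\nu_+/4$ and $\mathrm{Im}\,\nu\ge\tau/4$. Their number is thus constant in $\tau$.

Let $\tau\to0$ at fixed $s$. Along a subsequence $p$ converges weakly in $H^2$, while $Wp$ and $q$ converge strongly. We obtain a solution of Eq. (14) with $\tau=0$ and $[z,z]\le0$. By Eq. (17), it has $\nu=\nu_++o(1)$.

Its frequency is unique in $\mathbb D$. Two such solutions with $\omega_1\ne\omega_2$ would be Krein-orthogonal, so $[z_1-z_2,z_1-z_2]\le0$. Equation (14) would give

$$
\|p_1-p_2\|\le\|q_1-q_2\|\le o(1)\big(\|p_1-p_2\|+|\omega_1-\omega_2|\big),\qquad|\omega_1-\omega_2|\le C\|p_1-p_2\|,
$$

which is impossible. Uniqueness and the same compactness argument show that $\omega(\gamma)$ is continuous. Put

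$$
\mathcal E(\gamma)=\mu+\omega(\gamma)=E_2+1+m+\nu_++o(1). \tag{18}
$$

*Step 2: a dense set of exceptional energies.* Let $\mathcal G$ be the set of $E\in\Sigma$ such that, at one end of the line at least, no nonzero solution of $Hu=Eu$ is square integrable. We claim that $\mathcal G$ is dense in $\Sigma$.

We use two published facts. The spectrum of a one-dimensional almost periodic Schrödinger operator has no isolated points [18]. For a finite measure $\rho$, the set where $\int(t-E)^{-2}d\rho(t)=\infty$ is a dense $G_\delta$ in $\mathrm{supp}\,\rho$ [19].

Let $\rho$ be the sum, with weights $2^{-k}$, of the spectral measures of an orthonormal basis $f_k$ of $L^2(0,1)$. These vectors generate $L^2(\mathbb R)$ under $H$, so $\mathrm{supp}\,\rho=\Sigma$. Suppose $E\in\Sigma\setminus\mathcal G$ is not an eigenvalue. It then has independent square integrable solutions at the two ends. Variation of constants solves $(H-E)u=f_k$ with $\|u\|\le C_E$, so the integral above is finite. The eigenvalues are countable, and Baire's theorem proves the claim.

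*Step 3: a real $\mathcal E(\gamma)$ cannot belong to $\mathcal G$.* Suppose that it does, and that the end in question is $+\infty$. The first equation in (14) reads

$$
h^2(H-\mathcal E)p=-r,\qquad r=h^2W(2p+q).
$$

By Eq. (5), $p$ and $q$ are uniformly bounded. Theorem 1(a) then gives $|r|\le Ch^2e^{-3d/2}$.

By Eq. (8), $p-\mathcal Vr$ is a homogeneous solution that is square integrable at $+\infty$. It must vanish, so $\|p\|_{L^2(0,\infty)}=O(h^2)$. But Eqs. (5) and (16) give $\|p\|_{L^2(0,\infty)}\ge|a|/\sqrt2-o(1)$, with $|a|$ bounded away from zero. This is a contradiction. The end $-\infty$ is treated in the same way.

*Step 4: $\mathcal E$ moves at a definite rate.* Let $\omega$ be real at two couplings $\gamma_1\neq\gamma_2$. The self-adjoint operators $\mathcal C_i=\mathcal A_i+\mu_i\sigma_3$ satisfy $\mathcal C_iz_i=\mathcal E(\gamma_i)\sigma_3z_i$. By Theorem 1(a) and Eq. (3),

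$$
\frac{\mathcal E(\gamma_1)-\mathcal E(\gamma_2)}{\gamma_1-\gamma_2}[z_1,z_2]
=\frac{\langle z_1,(\mathcal C_1-\mathcal C_2)z_2\rangle}{\gamma_1-\gamma_2}
=\tfrac78a_1a_2+\tfrac{\sqrt2}8(a_1+a_2)-\tfrac12+o(1).
$$

Here $a_i=c/(\nu_+-M_{11})$, evaluated at $\gamma_i$. Since $\nu_+-M_{11}=|\gamma|/4-\nu_->|\gamma|/4$, we have $-1/\sqrt2<a_i<0$. The right side is thus at most $-1/16+o(1)$. As $|[z_1,z_2]|\le2+o(1)$,

$$
|\gamma_1-\gamma_2|\le40\,|\mathcal E(\gamma_1)-\mathcal E(\gamma_2)|. \tag{19}
$$

Suppose that $[\gamma_1,\gamma_2]\subset I$ contains no unstable coupling. Then $\mathcal E$ is real and continuous on it, and avoids $\mathcal G$. By Step 2, the open interval between $\mathcal E(\gamma_1)$ and $\mathcal E(\gamma_2)$ lies in a gap of $\Sigma$. So far $\beta$ has been arbitrary.

*Step 5: the gaps are exponentially short.* For irrational $\beta$, the set $\Sigma$ does not depend on the phase [18]. For phase $\theta$, the third Dirichlet eigenvalue on $|y|<y_1/2$ is continuous in $\theta$. By first-order perturbation theory it equals $E_2+\delta\sin^2\theta+o(1)$.

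The comparison used for Eq. (7) bounds the normalized eigenfunction by $Ce^{-0.99d}$. Cutting it off near the endpoints, where $d=\sqrt s$, shows that the eigenvalue is within $e^{-0.9\sqrt s}$ of $\Sigma$. As $\theta$ varies, these eigenvalues cover any given compact part of $E_2+(0,\delta)$.

Equations (13), (18) and (19) now give

$$
|\gamma_1-\gamma_2|\le80e^{-0.9\sqrt s}<e^{-\sqrt s/2}.
$$

The unstable set is open, because $W$ is a relatively compact perturbation and non-real eigenvalues are therefore isolated.

*Step 6: the growth rates.* A non-real eigenvalue $\omega$ belongs to a cluster $l=\pm1$, say $l=1$. Its normalized eigenvector has $[z,z]=0$. By Eq. (7), $z$ and $z'$ are at most $e^{-0.9\sqrt s}$ at $\pm y_1/2$, and $|W|\le Ce^{-3\sqrt s/2}$ beyond these points. Green's identity for each component gives

$$
|\mathrm{Im}\,\omega|\int_{|y|>y_1/2}|z|^2\,dy\le e^{-\sqrt s}.
$$

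If $|\mathrm{Im}\,\omega|>e^{-\sqrt s/2}$ along a sequence $s\to\infty$, then $z$ concentrates in the central well. By Eq. (5), a subsequence converges to an eigenvector of $M$ with zero Krein norm. For $\gamma<0$ there is no such eigenvector. ∎

**Orbital instability.** We use the standard passage from linear to nonlinear growth. Let $\kappa>0$ be the largest imaginary part of an eigenvalue. The operator $\mathcal B$ is bounded on the range of $\Pi$, and its flow is bounded on $\ker\Pi$. The whole linear flow is therefore $O(e^{3\kappa t/2})$ in $H^1$.

Perturb $\phi$ by a fastest-growing mode of size $A$. By Duhamel's formula and a continuity argument, the nonlinear correction is $O(A^2e^{2\kappa t})$ until $Ae^{\kappa t}$ reaches a small fixed value. The real invariant subspace of this mode does not contain $i\phi$. The solution is then at a distance from the orbit $\{e^{i\theta}\phi\}$ that is bounded below independently of $A$. ∎

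**Comparison with Ref. [3].** Its parameters give $\delta\approx4.04$ and $\gamma\approx2.26g$. Its stability run at $\alpha=0$, $g=1$ falls in the window $1.37<\gamma<46.6$ of part (b). Its run at $\alpha=0.15\pi$, $g=-1$ falls in the interval $-3.33<\gamma<-1.11$ of part (c), where the growth would be very hard to see in a simulation. This comparison is only indicative, since we do not claim that $s=10$ is large enough for the theorems.

## IV. Summary

We have proved the existence of double-humped localized states of the continuum GP equation in a deep bichromatic OL. For a symmetric lattice they are exactly antisymmetric, and they exist inside the first excited band as well as in the adjacent gaps.

For the gap states and $3/2\le\delta\le29$, the limiting stability diagram is given by Eq. (10). At $\alpha=0$, attractive states are linearly stable for $\gamma<-28/15$. On any compact part of $-28/15<\gamma<0$, every interval of length $e^{-\sqrt s/2}$ contains orbitally unstable states, for every irrational wavelength ratio. Repulsive gap states are unstable for $|\gamma-24|<16\sqrt2$ and linearly stable for $|\gamma-24|>16\sqrt2$.

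The required depth is not explicit, and the point $g=0$ is not treated. We have not determined the measure of the unstable set in part (c), nor the stability of the in-band states outside the window of part (b).
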